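\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{alg}{Algorithm}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{eg}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\BOX}{\hfill\rule{2.2mm}{2.2mm}\medskip}
\newcommand{\Proof}{\noindent{\bf Proof.} }

\begin{document}

\title{Smoothing SQP methods beyond the Mangasarian--Fromovitz condition with applications to generic bilevel programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

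{\bf Abstract.} Xu, Ye and Zhang proved that a smoothing SQP method for Lipschitz programs has stationary accumulation points along a selected subsequence, provided that the iterates satisfy a weak Mangasarian--Fromovitz condition. We change the penalty update and obtain this conclusion under a strictly weaker condition, which for subsmooth constraints follows from a local error bound. If the smoothing errors are summable, every accumulation point of the whole sequence is stationary. For simple bilevel programs with a nonconvex lower level we then remove the constraint qualification. In every dimension, and after almost every perturbation of the two objectives in an explicit finite-dimensional family, the penalty parameter stays bounded and the whole sequence converges to a stationary point of the combined program. We assume a bounded level set on which the lower level variable of each feasible point is interior to its constraint set. Without interiority, stationarity and partial calmness at a minimizer fail on an open set of problems with two upper level variables.

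\section{Introduction.}

This paper is about the program
\[
({\rm P})\qquad \min\ f(x)\quad {\rm s.t.}\quad g_i(x)\le 0,\ i=1,\dots,p,\qquad h_j(x)=0,\ j=p+1,\dots,q,
\]
whose data are locally Lipschitz on $\R^n$ and whose constraints may be degenerate. The guiding example is the bilevel program, for which the generalized Mangasarian--Fromovitz constraint qualification (GMFCQ) always fails in the value function formulation \cite{yz}.

A sequential quadratic programming (SQP) method takes its step from a quadratic model. Han \cite{han} globalized it by a line search on an exact penalty function, and Pantoja and Mayne \cite{pm} used an elastic variable to keep the subproblem feasible. Nonsmooth data can be treated through smooth approximations with the gradient consistency property; see \cite{chen}. Xu, Ye and Zhang \cite{xyz} combined these ideas. Their main result \cite[Corollary 3.1]{xyz} says that, if the iterates are bounded and the extended weakly generalized MFCQ (EWGMFCQ) holds at all of their accumulation points, then the accumulation points of a selected subsequence are Clarke stationary. They use the same type of condition for an augmented Lagrangian method in \cite{xyz2}.

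The EWGMFCQ is a hypothesis on the iterates, and in \cite{xyz} it is checked numerically after the run. For bilevel programs it also fails whenever the lower level solution at the limit is unique (Remark \ref{fail}). For methods that do not smooth the constraints, conditions of error bound type are known to give exact penalties or bounded multipliers \cite{ahps,kk,moh}. For bilevel programs with a nonconvex lower level, the available guarantees concern a relaxed value function constraint \cite{lxy,at}, or assume bounded penalty parameters \cite{xy}, a Morse condition for all values of the parameter \cite{blpv}, or a locally Lipschitz optimistic objective \cite{yjy}.

One may instead ask what happens for typical data. The idea that singular lower level solutions are typically avoided goes back to Mirrlees \cite{mir}, and generic local reductions were studied by Dempe, G\"unzel and Jongen \cite{dgj} and by Jongen and Shikhman \cite{js}. Ke, Yao, Ye and Zhang \cite{kyyz} asked whether the combined program of Ye and Zhu \cite{yz2} is generically partially calm. They proved that it is when the upper level variable is one-dimensional; see also the account in \cite{byyz}. These results describe local minimizers. They do not say where an algorithm converges.

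We keep the subproblem and the line search of \cite{xyz}, change the parameter update, and prove the following.
\begin{enumerate}
\item The EWGMFCQ can be replaced by a strictly weaker slope condition. For subsmooth constraints a local error bound is enough. With summable smoothing errors, no subsequence has to be selected (Corollary \ref{main}).
\item For simple bilevel programs, the selected accumulation points satisfy a refined Fritz John condition without any constraint qualification (Theorem \ref{limit}). The corresponding MFCQ holds after almost every perturbation $\frac a2\|y\|^2+b^Ty$ of the lower level objective (Theorem \ref{sard}).
\item After almost every polynomial perturbation of the lower level objective and linear perturbation of the upper level objective, the penalty parameter is bounded and the whole sequence converges to a stationary point. The combined program is then partially calm at its local minimizers, in every dimension (Theorem \ref{generic}).
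\end{enumerate}
Items 2 and 3 concern points whose lower level variable is interior, an assumption also made, in a stronger form, in \cite{xyz}. Example \ref{corner} shows that without it the question of \cite{kyyz} has a negative answer in dimension two. To our knowledge, Theorem \ref{generic} is the first convergence theorem for the combined program that assumes neither a constraint qualification nor bounded multipliers.

Section 2 introduces the slope condition. Section 3 states and analyses the algorithm. Section 4 treats bilevel programs, and Section 5 concludes.

Throughout, $\|\cdot\|$ is the Euclidean norm, $\partial$ is the Clarke generalized gradient, and $\co$, $\Int$ and $\operatorname{gph}$ denote convex hull, interior and graph. For a vector-valued map, $\nabla$ is the Jacobian. For symmetric matrices, $\langle A,B\rangle=\operatorname{tr}AB$. ``Almost every'' refers to Lebesgue measure.

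\section{Preliminaries and the new constraint qualification}

A feasible point $\bar x$ of (P) is \emph{stationary} if
\begin{equation}\label{kkt}
0\in\lambda_0\partial f(\bar x)+\sum_{i:\,g_i(\bar x)=0}\lambda_i\partial g_i(\bar x)+\sum_{j=p+1}^q\lambda_j\partial h_j(\bar x)
\end{equation}
with $\lambda_0=1$, $\lambda_i\ge0$ and $\lambda_j\in\R$. We use four standard results; see \cite{c} for the first two and \cite{hirsch} for the others.
\begin{itemize}
\item \emph{Fritz John rule.} A local minimizer satisfies (\ref{kkt}) with $\lambda_0,\lambda_i\ge0$ and multipliers that are not all zero.
\item \emph{Danskin's theorem.} If $T$ is compact and $\varphi(x,t)$, $\nabla_x\varphi(x,t)$ are continuous, then $\max_{t\in T}\varphi(\cdot,t)$ is locally Lipschitz, and its generalized gradient is the convex hull of the gradients at the maximizers.
\item \emph{Sard's theorem.} The critical values of a $C^r$ map from a $k$-dimensional manifold to $\R^l$ form a null set if $r>\max\{0,k-l\}$.
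\item \emph{Parametric transversality.} If $(p,\omega)\mapsto\Theta_p(\omega)$ is a $C^\infty$ submersion and $\Sigma$ is a submanifold of its target, then for almost every $p$ the set $\Theta_p^{-1}(\Sigma)$ is empty or a submanifold with the same codimension as $\Sigma$.
\end{itemize}

\begin{defn}\rm
A family $\{g_\rho:\rho>0\}$ of $C^1$ functions is a \emph{gradient consistent smoothing} of $g$ if, whenever $z_k\to x$ and $\rho_k\to\infty$, we have $g_{\rho_k}(z_k)\to g(x)$, and $\{\nabla g_{\rho_k}(z_k)\}$ is bounded with all its accumulation points in $\partial g(x)$.
\end{defn}

Fix such smoothings $f_\rho$, $g^i_\rho$, $h^j_\rho$. List the functions $g_i,h_j,-h_j$ as $c_1,\dots,c_N$ and the corresponding functions $g^i_\rho,h^j_\rho,-h^j_\rho$ as $c^1_\rho,\dots,c^N_\rho$. Put
\[
\phi:=\max\{0,c_1,\dots,c_N\},\qquad \phi_\rho:=\max\{0,c^1_\rho,\dots,c^N_\rho\},\qquad \mathcal F:=\{x:\phi(x)=0\}.
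\]
Fix also a \emph{tolerance}, that is, a function $\tau(\rho)\ge0$ that tends to zero as $\rho\to\infty$. In the next two definitions $\{x_k\}$ is a sequence with accumulation point $\bar x$, and $\rho_k\to\infty$. We write $\phi_k:=\phi_{\rho_k}(x_k)$ and $\tau_k:=\tau(\rho_k)$.

\begin{defn}[\cite{xyz}]\rm
The EWNNAMCQ holds at $\bar x$ if the following is true along every subsequence on which $x_k\to\bar x$, $\nabla g^i_{\rho_k}(x_k)\to v_i$ and $\nabla h^j_{\rho_k}(x_k)\to v_j$: the only $\lambda\in\R^p_+\times\R^{q-p}$ with
\[
\sum_{i=1}^q\lambda_iv_i=0,\qquad \sum_{i=1}^p\lambda_ig_i(\bar x)+\sum_{j=p+1}^q\lambda_jh_j(\bar x)\ge0
\]
is $\lambda=0$.
\end{defn}

This is the dual form of the EWGMFCQ, and the two are shown to be equivalent in \cite[Section 2]{xyz}. Our condition looks only at iterates that are infeasible beyond the tolerance, and only at the most violated constraints. It is a smoothed analogue of the outer subdifferential condition of Ioffe and Outrata \cite{io}.

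\begin{defn}[WSCQ]\rm
The \emph{weak slope constraint qualification} holds at $\bar x$ if there are no subsequence and no $\mu\in\R^N_+$ with $\sum_i\mu_i=1$ such that, along the subsequence,
\begin{equation}\label{wscq}
x_k\to\bar x,\quad \phi_k>\tau_k,\quad \sum_i\mu_i\nabla c^i_{\rho_k}(x_k)\to0,\quad \frac{c^i_{\rho_k}(x_k)}{\phi_k}\to1\ \text{ whenever }\mu_i>0.
\end{equation}
\end{defn}

\begin{thm}\label{weaker}
For every tolerance, the {\rm EWNNAMCQ} implies the {\rm WSCQ}.
\end{thm}
\Proof Suppose that (\ref{wscq}) holds, and pass to a subsequence on which the gradients converge. By the last condition in (\ref{wscq}), $h_j$ and $-h_j$ do not both have positive weight. Let $\lambda_i$ be the weight of $g_i$, and let $\lambda_j$ be the weight of $h_j$ minus that of $-h_j$. Then $\lambda\ne0$, $\sum_i\lambda_iv_i=0$, and
\[
\sum_i\lambda_ig_i(\bar x)+\sum_j\lambda_jh_j(\bar x)=\sum_i\mu_ic_i(\bar x)=\phi(\bar x)\ge0 .
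\]
So the EWNNAMCQ fails. \BOX

We next give a sufficient condition that does not involve the iterates. The \emph{error bound} holds at $\bar x\in\mathcal F$ if $\dist(x,\mathcal F)\le\kappa\phi(x)$ for some $\kappa$ and all $x$ near $\bar x$. A function $c$ is \emph{subsmooth} at $\bar x$ if for each $\delta>0$,
\[
c(z')\ge c(z)+v^T(z'-z)-\delta\|z'-z\|\quad\text{for all $z,z'$ near $\bar x$ and all }v\in\partial c(z).
\]
This covers $C^1$ functions, weakly convex functions and, more generally, the lower-$C^1$ functions of \cite{sp}. The smoothing error is
\[
\varepsilon(\rho,x):=\max_i\Big\{|c^i_\rho(x)-c_i(x)|+\dist\big((x,\nabla c^i_\rho(x)),\operatorname{gph}\partial c_i\big)\Big\}.
\]
We call $\tau$ \emph{dominant} if $\varepsilon(\rho,x)=o(\tau(\rho))$ uniformly on bounded sets. Dominant tolerances always exist. Indeed, by gradient consistency and compactness there are $R_j\uparrow\infty$ with $\varepsilon(\rho,x)\le j^{-2}$ for $\|x\|\le j$ and $\rho\ge R_j$, and we may take $\tau=1/j$ on $[R_j,R_{j+1})$.

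\begin{thm}\label{eb}
Let $\tau$ be dominant. If $c_1,\dots,c_N$ are subsmooth at $\bar x\in\mathcal F$ and the error bound holds there, then the {\rm WSCQ} holds at $\bar x$ for every sequence.
\end{thm}
\Proof Suppose that (\ref{wscq}) holds. Then $\varepsilon(\rho_k,x_k)=o(\phi_k)$. Let $p_k$ be a point of $\mathcal F$ nearest to $x_k$. By the error bound, $\|p_k-x_k\|=O(\phi_k)$. Fix $i$ with $\mu_i>0$, and choose $(z_k,v_k)\in\operatorname{gph}\partial c_i$ within $o(\phi_k)$ of $(x_k,\nabla c^i_{\rho_k}(x_k))$. Then $c_i(z_k)=\phi_k+o(\phi_k)$, and subsmoothness gives
\[
0\ge c_i(p_k)\ge c_i(z_k)+v_k^T(p_k-z_k)-o(\|p_k-z_k\|)=\phi_k+\nabla c^i_{\rho_k}(x_k)^T(p_k-x_k)+o(\phi_k).
\]
Multiplying by $\mu_i$ and summing gives $0\ge\phi_k+o(\phi_k)$, which is impossible. \BOX

Without smoothing, this is the familiar argument that a sharp weakly convex function has no spurious critical points near its minimizers \cite{ddmp}. No condition weaker than the error bound makes the penalty exact for all objectives: if it fails at $\bar x$, then $\bar x$ minimizes $f=-\dist(\cdot,\mathcal F)$ over $\mathcal F$ but is not a local minimizer of any $f+r\phi$.

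\section{Smoothing SQP method}

Let $\theta_k:=f_{\rho_k}+r_k\phi_{\rho_k}$, where $r_k$ is the penalty parameter. Given a symmetric positive definite matrix $W_k$, the subproblem is
\[
({\rm QP})_k\qquad
\begin{array}{ll}
\min_{d,\xi}&\nabla f_{\rho_k}(x_k)^Td+\frac12d^TW_kd+r_k\xi\\[2pt]
{\rm s.t.}&c^i_{\rho_k}(x_k)+\nabla c^i_{\rho_k}(x_k)^Td\le\xi,\ \ i=1,\dots,N,\qquad \xi\ge0 .
\end{array}
\]
Its solution $(d_k,\xi_k)$ has $\xi_k=\max_i\{0,c^i_{\rho_k}(x_k)+\nabla c^i_{\rho_k}(x_k)^Td_k\}$, and there are multipliers $\lambda_k$ with
\begin{align}
&\nabla f_{\rho_k}(x_k)+W_kd_k+\textstyle\sum_i\lambda_{i,k}\nabla c^i_{\rho_k}(x_k)=0,\label{k1}\\
&0\le\lambda_{i,k}\ \perp\ \xi_k-c^i_{\rho_k}(x_k)-\nabla c^i_{\rho_k}(x_k)^Td_k\ge0,\label{k2}\\
&0\le r_k-\textstyle\sum_i\lambda_{i,k}\ \perp\ \xi_k\ge0.\label{k3}
\end{align}

\begin{alg}\label{alg}\rm
Choose $\beta,\sigma_1\in(0,1)$, $\sigma,\sigma'>1$, positive numbers $\hat\eta,\Delta,\rho_0,r_0$, a point $x_0$ and a matrix $W_0$. Optionally, supply a feasible point $\hat x$. For $k=0,1,\dots$ do the following.
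\begin{enumerate}
\item Solve $({\rm QP})_k$.
\item Let $\alpha_k$ be the largest of $1,\beta,\beta^2,\dots$ for which $\tilde x_k:=x_k+\alpha_kd_k$ satisfies
\[
\theta_k(\tilde x_k)\le\theta_k(x_k)-\sigma_1\alpha_kd_k^TW_kd_k .
\]
\item If
\begin{equation}\label{test}
\phi_k>\tau_k+r_k\|d_k\|,
\end{equation}
put $r_{k+1}:=\sigma'r_k$. If (\ref{test}) holds or $\|d_k\|\le\hat\eta/\rho_k$, put $\rho_{k+1}:=\sigma\rho_k$. A parameter that is not increased keeps its value.
\item If $\hat x$ was supplied and $\theta_{k+1}(\tilde x_k)>\theta_{k+1}(\hat x)+\Delta$, put $x_{k+1}:=\hat x$. Otherwise put $x_{k+1}:=\tilde x_k$. Choose $W_{k+1}$.
\end{enumerate}
\end{alg}

The reset in Step 4 is a device of Lu and Zhang \cite{lz}. The essential change is (\ref{test}), since in \cite{xyz} the penalty parameter is increased whenever $\xi_k>0$. Consider the constraints $h_1(x)=h_2(x)=x$ on $\R$, smoothed as $x$ and $x+1/\rho$. Here $\xi_k>0$ for all $k$, so that rule sends $r_k$ to infinity. The EWNNAMCQ fails at the origin, while the WSCQ holds with $\tau(\rho)=\rho^{-1/2}$ by Theorem \ref{eb}. Thus the implication in Theorem \ref{weaker} is strict.

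\begin{ass}\label{hess}
There are $0<m_1\le m_2$ with $m_1\|d\|^2\le d^TW_kd\le m_2\|d\|^2$ for all $k$ and $d$.
\end{ass}

For the rest of this section Assumption \ref{hess} holds and $\{x_k\}$ is bounded. Put
\[
\bar K:=\{k:\rho_{k+1}>\rho_k\},\qquad K_+:=\{k:r_{k+1}>r_k\}\subseteq\bar K .
\]

\begin{lemma}\label{basic}
Step 2 is well defined, $\bar K$ is infinite, $\rho_k\to\infty$, and $d_k\to0$ along $\bar K$.
\end{lemma}
\Proof Let $\ell_k(d)$ be the convex function obtained from $\theta_k(x_k+d)$ by linearizing $f_{\rho_k}$ and the $c^i_{\rho_k}$ at $x_k$. By (\ref{k1})--(\ref{k3}),
\[
\ell_k(d_k)-\ell_k(0)=-d_k^TW_kd_k+\sum_i\lambda_{i,k}c^i_{\rho_k}(x_k)-r_k\phi_k\le-d_k^TW_kd_k .
\]
Hence, for $\alpha\in(0,1]$,
\begin{equation}\label{desc}
\theta_k(x_k+\alpha d_k)-\theta_k(x_k)\le-\alpha d_k^TW_kd_k+o(\alpha\|d_k\|),
\end{equation}
and the line search terminates.

Suppose that $\bar K$ is finite. Then $\rho_k$ and $r_k$ are eventually constant and $\|d_k\|$ is eventually bounded away from zero. By (\ref{k1}) and (\ref{k3}), $\{d_k\}$ is bounded. The remainder in (\ref{desc}) is now uniform in $k$, because the gradients of the fixed smoothing functions are uniformly continuous on bounded sets. So $\alpha_k$ is bounded away from zero. Steps 2 and 4 then decrease a fixed continuous function by a fixed amount at every iteration, which contradicts the boundedness of $\{x_k\}$.

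Thus $\bar K$ is infinite and $\rho_k\to\infty$. On $\bar K\setminus K_+$ we have $\|d_k\|\le\hat\eta/\rho_k$. On $K_+$ we have $\|d_k\|<\phi_k/r_k$, where $\{\phi_k\}$ is bounded and $r_k\to\infty$ if $K_+$ is infinite. \BOX

We say that the smoothing errors are \emph{summable} if $\sum_ke_k<\infty$, where
\[
e_k:=|f_{\rho_{k+1}}(\tilde x_k)-f_{\rho_k}(\tilde x_k)|+|\phi_{\rho_{k+1}}(\tilde x_k)-\phi_{\rho_k}(\tilde x_k)| .
\]
When $\{r_k\}$ is bounded, so is $\{\tilde x_k\}$. Summability then holds if $f_\rho-f$ and $\phi_\rho-\phi$ are $O(\rho^{-\kappa})$ on bounded sets for some $\kappa>0$, because $e_k=0$ off $\bar K$ and $\rho_k$ grows geometrically along $\bar K$.

\begin{thm}\label{bounded}
Suppose that $\{r_k\}$ is bounded.\\
{\rm (a)} The sequence $\{\lambda_k\}$ is bounded, and every accumulation point of $\{x_k\}_{\bar K}$ is stationary.\\
{\rm (b)} If the smoothing errors are summable, then $x_{k+1}-x_k\to0$ and every accumulation point of $\{x_k\}$ is stationary.
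\end{thm}
\Proof (a) The multipliers are bounded by (\ref{k3}). For large $k$ we have $r_k=\bar r$, and (\ref{test}) fails. Take any subsequence with $x_k\to\bar x$ and $d_k\to0$. Then $\phi_k\le\tau_k+\bar r\|d_k\|\to0$, so $\bar x$ is feasible. If $c_i(\bar x)<0$, then $\lambda_{i,k}=0$ for large $k$ by (\ref{k2}). Along a further subsequence the multipliers and the gradients converge, and (\ref{k1}) gives (\ref{kkt}) with $\lambda_0=1$. By Lemma \ref{basic}, this applies to every accumulation point of $\{x_k\}_{\bar K}$.

(b) Let $\iota_k=1$ if a reset occurs at iteration $k$, and $\iota_k=0$ otherwise. For large $k$,
\[
\theta_{k+1}(x_{k+1})\le\theta_k(x_k)-\sigma_1m_1\alpha_k\|d_k\|^2-\Delta\iota_k+(1+\bar r)e_k .
\]
Since $\theta_k(x_k)$ is bounded below, there are finitely many resets and $\sum_k\alpha_k\|d_k\|^2<\infty$. In particular $x_{k+1}-x_k\to0$. Fix $\delta>0$, and let $k'$ be the first index $k'\ge k$ with $\|d_{k'}\|\le\delta$; it exists by Lemma \ref{basic}. After the last reset,
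\[
\|x_{k'}-x_k\|\le\sum_{l=k}^{k'-1}\alpha_l\|d_l\|\le\delta^{-1}\sum_{l\ge k}\alpha_l\|d_l\|^2\to0\quad\text{as }k\to\infty .
\]
As $\delta$ is arbitrary, every accumulation point of $\{x_k\}$ is the limit of a subsequence with $d_k\to0$. The proof of (a) shows that it is stationary. \BOX

\begin{thm}\label{unbounded}
Suppose that $\{r_k\}$ is unbounded.\\
{\rm (a)} The {\rm WSCQ} fails at every accumulation point of $\{x_k\}_{K_+}$.\\
{\rm (b)} If $\hat x$ was supplied, every accumulation point of $\{x_k\}$ is feasible.
\end{thm}
\Proof (a) Take a convergent subsequence in $K_+$. By (\ref{test}), $\phi_k>\tau_k$ and $\|d_k\|=o(\phi_k)$. Hence $\xi_k=\phi_k+O(\|d_k\|)=\phi_k(1+o(1))>0$, and (\ref{k3}) gives $\sum_i\lambda_{i,k}=r_k$. We may assume that $\lambda_k/r_k\to\mu$. Dividing (\ref{k1}) by $r_k$ gives $\sum_i\mu_i\nabla c^i_{\rho_k}(x_k)\to0$. If $\mu_i>0$, then (\ref{k2}) gives $c^i_{\rho_k}(x_k)=\xi_k+O(\|d_k\|)=\phi_k(1+o(1))$. This is (\ref{wscq}).

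(b) Step 4 ensures that
\begin{equation}\label{level}
\theta_k(x_k)\le\theta_k(\hat x)+\Delta\qquad(k\ge1).
\end{equation}
Therefore $\phi_k\le\phi_{\rho_k}(\hat x)+O(1/r_k)\to0$. \BOX

Combining Theorems \ref{weaker}, \ref{eb}, \ref{bounded} and \ref{unbounded} gives our result for (P).

\begin{corollary}\label{main}
Let Assumption \ref{hess} hold and let $\{x_k\}$ be bounded. Suppose that the {\rm WSCQ} holds at every accumulation point, or, if $\hat x$ was supplied, at every feasible one. Then $\{r_k\}$ and $\{\lambda_k\}$ are bounded, and every accumulation point of $\{x_k\}_{\bar K}$ is stationary. If the smoothing errors are summable, every accumulation point of $\{x_k\}$ is stationary.

The {\rm WSCQ} holds at every point where the {\rm EWGMFCQ} holds. If $\tau$ is dominant, it also holds at every feasible point where the $c_i$ are subsmooth and the error bound is valid.
\end{corollary}

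\section{Applications to the bilevel programs}

We now write $w=(x,y)\in\R^n\times\R^m$ and consider
\[
({\rm SBP})\qquad\min\ F(w)\quad{\rm s.t.}\quad y\in S(x):=\mathop{\rm argmin}_{z\in Y}f(x,z),
\]
where $F$ is $C^1$ and $f$ is $C^3$. The set $Y$ is compact, is a finite union of $C^\infty$ submanifolds, and satisfies
\begin{equation}\label{thick}
\vol\{z'\in Y:\|z'-z\|\le\delta\}\ge c_Y\delta^m\qquad(z\in Y,\ 0<\delta\le1)
\end{equation}
for some $c_Y>0$. Boxes, full-dimensional polytopes and balls qualify. Let $\psi$ be a $C^1$ function that is negative on $\Int Y$ and has $Y=\{\psi\le0\}$. Several inequalities would serve equally well. Put
\[
V(x):=\min_{z\in Y}f(x,z),\quad g(w):=f(w)-V(x),\quad h(w):=\nabla_yf(w),\quad H(w):=\nabla^2_{yy}f(w).
\]
The combined program is
\[
({\rm CP})\qquad\min\ F(w)\quad{\rm s.t.}\quad g(w)\le0,\quad h(w)=0,\quad\psi(y)\le0 .
\]
It is \emph{partially calm} at a local minimizer if, for some $\mu\ge0$, that point locally minimizes $F+\mu g$ subject to the remaining constraints.

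Call $w$ an \emph{inner point} if $y\in S(x)\cap\Int Y$. Near an inner point, (SBP) and (CP) have the same feasible set. At an inner point, Danskin's theorem gives
\begin{equation}\label{dg}
\partial g(w)=\co\{e(w,z):z\in S(x)\},\qquad e(w,z):=(\nabla_xf(x,y)-\nabla_xf(x,z),\,0).
\end{equation}

Only $g$ needs smoothing. Following \cite{lxy}, but with normalized volume, we use
\[
g_\rho(w):=f(w)-\gamma_\rho(x),\qquad\gamma_\rho(x):=-\frac1\rho\ln\Big(\frac1{\vol Y}\int_Y\exp[-\rho f(x,z)]\,dz\Big).
\]
Let $\pi=\pi_{\rho,x}$ be the probability measure on $Y$ with density proportional to $\exp[-\rho f(x,\cdot)]$. Then $\nabla\gamma_\rho(x)=\int\nabla_xf(x,z)\,d\pi$.

\begin{lemma}\label{entropy}
We have $V(x)\le\int f(x,z)\,d\pi\le\gamma_\rho(x)$. The function $g$ is subsmooth, and on bounded sets
\[
\gamma_\rho-V=O(\rho^{-1}\ln\rho),\qquad\varepsilon(\rho,\cdot)=O\big((\rho^{-1}\ln\rho)^{1/2}\big).
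\]
In particular, $g_\rho$ is a gradient consistent smoothing of $g$, and $\tau(\rho)=\rho^{-1/3}$ is dominant.
\end{lemma}
\Proof Since $\int\exp[\rho(f(x,z)-\gamma_\rho(x))]\,d\pi=1$, Jensen's inequality gives the first claim. Restricting the integral in $\gamma_\rho$ to the points within $1/\rho$ of a minimizer and using (\ref{thick}) gives $\gamma_\rho-V\le(C+m\ln\rho)/\rho$.

The Hessian of $\gamma_\rho$ is $\int\nabla^2_{xx}f\,d\pi$ minus $\rho$ times a covariance matrix. So on any ball there is $L>0$, independent of $\rho$, such that $g_\rho+\frac L2\|\cdot\|^2$ is convex. The same then holds for $g$, which is therefore subsmooth. Let $v=\nabla g_\rho(w)$ and $\delta=g(w)-g_\rho(w)$. For $\|w'-w\|\le1$,
\[
g(w')\ge g_\rho(w')\ge g(w)-\delta+v^T(w'-w)-\tfrac L2\|w'-w\|^2 .
\]
Let $w'$ minimize $g(w')-v^T(w'-w)+L\|w'-w\|^2$ over this unit ball. Comparison with $w$ gives $\|w'-w\|^2\le2\delta/L$. For large $\rho$ the point $w'$ is thus interior, and $v-2L(w'-w)\in\partial g(w')$. This bounds $\varepsilon$. Gradient consistency follows because $\partial g$ is locally bounded and has a closed graph. \BOX

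\begin{remark}\label{fail}\rm
If $\bar w$ is an inner point with $S(\bar x)=\{\bar y\}$, then $\partial g(\bar w)=\{0\}$ by (\ref{dg}). So $\nabla g_{\rho_k}(w_k)\to0$ whenever $w_k\to\bar w$ and $\rho_k\to\infty$, and the EWGMFCQ fails for every sequence.
\end{remark}

We apply Algorithm \ref{alg} to (CP) with $\tau(\rho)=\rho^{-1/3}$, and denote the iterates by $w_k=(x_k,y_k)$.

\begin{ass}\label{inner}
A feasible point $\hat w$ of {\rm (CP)} is supplied, the set $\mathcal L:=\{w:F(w)\le F(\hat w)+\Delta\}$ is bounded, and every feasible point of {\rm (CP)} in $\mathcal L$ has $y\in\Int Y$.
\end{ass}

Because $g_\rho\le g$, we have $\phi_\rho(\hat w)=0$. By (\ref{level}), $w_k\in\mathcal L$ for $k\ge1$, so the iterates are bounded. Assumption \ref{inner} allows other elements of $S(x)$ to lie on the boundary of $Y$, as they do in \cite[Examples 4.2 and 4.3]{xyz}. It holds if $F$ grows at least linearly and $S(x)\subset\Int Y$ for all $x$, with $\hat w$ found by solving one lower level problem. In that case it also holds after all sufficiently small perturbations of the kinds considered below, since $S$ is upper semicontinuous in $x$ and in the perturbation.

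By (\ref{dg}), the usual Fritz John condition for (CP) is always satisfied trivially, by putting all weight on $z=y$. We exclude this choice and admit in its place a multiplier for the condition $H\succeq0$. Second order lower level conditions were added to the combined program, as further constraints, in \cite{myyz}. Here the corresponding multiplier will arise as a limit.

\begin{defn}\rm
A \emph{refined multiplier} at an inner point $w$ consists of $\lambda_0\ge0$, $\lambda\in\R^m$, finitely many $\mu_i\ge0$ attached to points $z_i\in S(x)\setminus\{y\}$, and a symmetric $\Lambda\succeq0$ with $H(w)\Lambda=0$, such that
\begin{equation}\label{rfj}
\lambda_0\nabla F(w)+\nabla h(w)^T\lambda+\sum_i\mu_ie(w,z_i)-\nabla_w\langle\Lambda,H(w)\rangle=0 .
\end{equation}
We call $w$ a \emph{refined Fritz John point} if there is one with $(\lambda_0,\lambda,\mu,\Lambda)\neq0$, and a \emph{refined KKT point} if there is one with $\lambda_0=1$. The \emph{refined MFCQ} holds at $w$ if every refined multiplier with $\lambda_0=0$ is zero.
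\end{defn}

An inner point is stationary for (CP) exactly when (\ref{rfj}) can be satisfied with $\lambda_0=1$ and $\Lambda=0$.

The definition comes from dividing the constraint $f(x,z)\ge f(x,y)$ by $\|z-y\|^2$. For $z\ne y$, $t\ge0$ and $\|u\|=1$ put
\begin{gather*}
Q(w,z):=\frac{f(x,z)-f(x,y)-h(w)^T(z-y)}{\|z-y\|^2},\qquad R(w,u):=\tfrac12u^TH(w)u,\\
G(w,t,u):=\int_0^1(1-s)\,u^TH(x,y+stu)\,u\,ds .
\end{gather*}
The functions $G$ and $\nabla_wG$ are continuous, $G(w,0,u)=R(w,u)$, and
\begin{equation}\label{taylor}
f(x,y+tu)=f(w)+t\,h(w)^Tu+t^2G(w,t,u).
\end{equation}
Let $w$ be an inner point. Then $R(w,\cdot)\ge0$, $Q(w,\cdot)\geq0$ on $Y\setminus\{y\}$, and $G(w,t,u)\ge0$ whenever $y+tu\in Y$. For $z=y+tu\in S(x)$ with $t>0$, differentiating $Q$ and (\ref{taylor}) gives
\begin{equation}\label{gradq}
\nabla_wQ(w,z)=-t^{-2}\big(e(w,z)+\nabla h(w)^T(z-y)\big)=\nabla_wG(w,t,u)-t^{-2}(0,\nabla_yf(x,z)).
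\end{equation}
Define
\[
\mathcal D(w):=\{\nabla_wQ(w,z):z\in S(x)\setminus\{y\}\}\cup\{\nabla_wR(w,u):\|u\|=1,\ H(w)u=0\}.
\]
By (\ref{gradq}) and the spectral decomposition of $\Lambda$, equation (\ref{rfj}) is equivalent to
\begin{equation}\label{rfj2}
\lambda_0\nabla F(w)+\nabla h(w)^T\lambda'-\nu v=0,\qquad\nu\ge0,\quad v\in\co\mathcal D(w),
\end{equation}
where $\lambda'=\lambda-\sum_i\mu_i(z_i-y)$ and $\nu=\sum_i\mu_i\|z_i-y\|^2+2\operatorname{tr}\Lambda$. The last term is omitted when $\nu=0$. The multiplier is nonzero exactly when $(\lambda_0,\lambda',\nu)\ne0$.

\begin{lemma}\label{refined}
Let $\bar w$ be an inner point.\\
{\rm (a)} If $\bar w$ is a refined KKT point, then it is B-stationary for {\rm (SBP)}, that is, $\nabla F(\bar w)^Td\ge0$ for every $d$ in the contingent cone of the feasible set at $\bar w$.\\
{\rm (b)} If $\bar w$ is a local minimizer of {\rm (SBP)}, then it is a refined Fritz John point.\\
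{\rm (c)} If $H(\bar w)\succ0$ and the refined {\rm MFCQ} holds, then {\rm (CP)} satisfies the error bound at $\bar w$.
\end{lemma}
\Proof (a) At feasible points near $\bar w$ we have $h=0$, $f(x,y)-f(x,z_i)\le0$ and $\langle\Lambda,H\rangle\ge0$, with equality at $\bar w$. The gradient of the second function at $\bar w$ is $e(\bar w,z_i)$. Multiplying (\ref{rfj}) by a tangent vector $d$ proves the claim.

(b) Let the closed ball of radius $2\delta$ about $\bar y$ lie in $\Int Y$. A point $w$ near $\bar w$ is feasible if and only if $h(w)=0$ and
\[
G(w,t,u)\ge0\quad(0\le t\le\delta,\ \|u\|=1),\qquad Q(w,z)\ge0\quad(z\in Y,\ \|z-\bar y\|\ge\delta/2).
\]
Both index sets are compact. The gradients of the active constraints lie in $\mathcal D(\bar w)$ by (\ref{gradq}), since $\nabla_yf(\bar x,z)=0$ for $z\in S(\bar x)\cap\Int Y$. The Fritz John rule and Danskin's theorem give (\ref{rfj2}) with a nonzero multiplier.

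(c) Choose a small open ball $B\subset\Int Y$ about $\bar y$ on which $f(x,\cdot)$ is strongly convex, uniformly for $x$ near $\bar x$. The minimizer $y(x)$ on $B$ is $C^1$ and satisfies $\|y-y(x)\|\le C\|h(x,y)\|$ for $y\in B$. Put
\[
\omega(x):=\max_{z\in Y\setminus B}\{f(x,y(x))-f(x,z)\}.
\]
Then $(x,y(x))$ is feasible if and only if $\omega(x)\le0$, and $\omega(x)\le g(x,y)$ for $y\in B$. If $\omega(\bar x)<0$ we are done. Otherwise $\omega(\bar x)=0$ and
\[
\partial\omega(\bar x)\times\{0\}=\co\{e(\bar w,z):z\in S(\bar x)\setminus\{\bar y\}\},
\]
which does not contain the origin by the refined MFCQ. So there is $d$ with $\omega(x+td)\le\omega(x)-t$ for $x$ near $\bar x$ and small $t\geq0$. With $x'=x+\max\{0,\omega(x)\}d$, the point $(x',y(x'))$ is feasible and lies within $O(\phi(w))$ of $w$. \BOX

The next theorem is the key step. The multiplier of $g_\rho$ may tend to infinity, and the idea is to rescale it by the second moment of $\pi$.

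\begin{thm}\label{limit}
Under Assumptions \ref{hess} and \ref{inner}, every accumulation point of $\{w_k\}_{\bar K}$ is a refined Fritz John point.
\end{thm}
\Proof Take a subsequence in $\bar K$ with $w_k\to\bar w$. By Theorem \ref{bounded}(a) or Theorem \ref{unbounded}(b), $\bar w$ is feasible. It lies in $\mathcal L$, so it is an inner point. By Lemma \ref{basic}, $d_k\to0$, and hence $\xi_k\to0$. The multiplier of $\psi$ vanishes for large $k$, so (\ref{k1}) reads
\begin{equation}\label{bk}
\nabla F(w_k)+W_kd_k+\mu_k\nabla g_{\rho_k}(w_k)+\nabla h(w_k)^T\zeta_k=0,\qquad\mu_k\ge0 .
\end{equation}
If $\mu_k=0$ infinitely often, we normalize $(1,\zeta_k)$ and pass to the limit. So assume that $\mu_k>0$ for all $k$.

\emph{Step 1: rescaling.} Let $\pi_k:=\pi_{\rho_k,x_k}$, and put
\[
b_k:=\int(z-y_k)\,d\pi_k,\qquad s_k:=\int\|z-y_k\|^2\,d\pi_k>0 .
\]
Write $z=y_k+tu$ with $t\geq0$ and $\|u\|=1$. Let $\nu_k$ be the law of $(t,u)$ under the probability measure $s_k^{-1}\|z-y_k\|^2\,d\pi_k$. By Lemma \ref{entropy} and (\ref{taylor}),
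\begin{equation}\label{val}
g_{\rho_k}(w_k)+h(w_k)^Tb_k\le-s_k\int G(w_k,t,u)\,d\nu_k .
\end{equation}
Differentiating (\ref{taylor}) in $w$ and integrating gives
\[
\nabla g_{\rho_k}(w_k)+\nabla h(w_k)^Tb_k=-s_k\int\nabla_wG(w_k,t,u)\,d\nu_k+\Big(0,\int\nabla_yf(x_k,z)\,d\pi_k\Big).
\]
Fix a $C^1$ function $\chi$ with compact support in $\Int Y$ that equals $1$ near $\bar y$. Integration by parts gives
\[
\int\chi(z)\nabla_yf(x_k,z)\,d\pi_k=\rho_k^{-1}\int\nabla\chi(z)\,d\pi_k=O(s_k/\rho_k),
\]
because $\|\nabla\chi(z)\|\le C\|z-y_k\|^2$ for large $k$. Define
\[
D(w,t,u):=\nabla_wG(w,t,u)-t^{-2}\big(1-\chi(y+tu)\big)\big(0,\nabla_yf(x,y+tu)\big).
\]
For $w$ near $\bar w$ the second term vanishes for small $t$, so $D$ is continuous up to $t=0$. We obtain
\begin{equation}\label{grad}
\nabla g_{\rho_k}(w_k)+\nabla h(w_k)^Tb_k=-s_kv_k,\qquad v_k=\int D(w_k,t,u)\,d\nu_k+O(1/\rho_k).
\end{equation}
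In particular $\{v_k\}$ is bounded.

\emph{Step 2: complementarity.} Since $\mu_k>0$, (\ref{k2}) gives $g_{\rho_k}(w_k)+\nabla g_{\rho_k}(w_k)^Td_k=\xi_k$. Also $\|h(w_k)+\nabla h(w_k)d_k\|_\infty\le\xi_k$. Add to the first expression the inner product of $b_k$ with $h(w_k)+\nabla h(w_k)d_k$. By (\ref{val}) and (\ref{grad}),
\[
\xi_k(1-\|b_k\|_1)\le-s_k\Big(\int G(w_k,t,u)\,d\nu_k+v_k^Td_k\Big).
\]
Now $\|b_k\|_1-1\le\|b_k\|_1^2\le ms_k$. Therefore
\begin{equation}\label{comp}
\int G(w_k,t,u)\,d\nu_k\le m\xi_k-v_k^Td_k\to0 .
\end{equation}

\emph{Step 3: the limit.} The measures $\nu_k$ are supported in a fixed compact set, so we may assume that they converge weakly to a probability measure $\bar\nu$. It is supported in $\{(t,u):\bar y+tu\in Y\}$, where $G(\bar w,\cdot,\cdot)\ge0$. By (\ref{comp}), $\bar\nu$ is concentrated on the compact subset $A$ on which $G(\bar w,\cdot,\cdot)=0$.

Let $(t,u)\in A$. If $t=0$, then $H(\bar w)u=0$ and $D(\bar w,0,u)=\nabla_wR(\bar w,u)$. If $t>0$, then $z=\bar y+tu\in S(\bar x)$. In this case $\chi(z)\nabla_yf(\bar x,z)=0$, so $D(\bar w,t,u)=\nabla_wQ(\bar w,z)$ by (\ref{gradq}). Hence
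\[
v_k\to\int_AD(\bar w,t,u)\,d\bar\nu\in\co\mathcal D(\bar w).
\]
Finally, (\ref{bk}) and (\ref{grad}) give
\[
\nabla F(w_k)+W_kd_k+\nabla h(w_k)^T(\zeta_k-\mu_kb_k)-\mu_ks_kv_k=0 .
\]
Dividing by the norm of $(1,\zeta_k-\mu_kb_k,\mu_ks_k)$ and passing to a limit yields (\ref{rfj2}) with a nonzero multiplier. \BOX

Unlike the GMFCQ for (CP), the refined MFCQ almost always holds. The proof uses convex weights as variables, as in the Sard theorem of Barbet, Dambrine and Daniilidis \cite{bdd}. For generic qualification conditions in ordinary programs see \cite{sr,bhp}.

\begin{thm}\label{sard}
Let $f$ be $C^\infty$. For almost every $(a,b)\in\R\times\R^m$, the problem with lower level objective $f(x,y)+\frac a2\|y\|^2+b^Ty$ satisfies the refined {\rm MFCQ} at every inner point. For such $(a,b)$ and every $F$, under Assumptions \ref{hess} and \ref{inner} for this problem, every accumulation point of $\{w_k\}_{\bar K}$ is a refined KKT point and is B-stationary.
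\end{thm}
\Proof Let $h,Q,R$ refer to the unperturbed $f$. The perturbation adds the constant $a/2$ to both $Q$ and $R$, and replaces $h$ by $\tilde h=h+ay+b$.

For $s\ge1$ choose pairs $(q_i,I_i)$, $i=1,\dots,s$. Each pair is either $R$ with the unit sphere, or $Q$ with one of the manifolds that make up $Y$. Consider the points $(w,\iota_1,\dots,\iota_s,\nu)$ with $\iota_i\in I_i$, with $\iota_i\ne y$ when $q_i=Q$, and with $\nu\in\R^s$, $\sum_i\nu_i=1$. On this manifold define the $C^\infty$ map $(A,B)$ by
\[
A:=-2\sum_i\nu_iq_i(w,\iota_i),\qquad B:=-h(w)-Ay .
\]
Consider also the map $(w,A)\mapsto(A,-h(w)-Ay)$. These are countably many maps into $\R\times\R^m$. By Sard's theorem, almost every $(a,b)$ is a regular value of all of them.

Suppose that the refined MFCQ fails for $(a,b)$ at an inner point $w$. Then (\ref{rfj2}) holds with $\lambda_0=0$ and $(\lambda',\nu)\ne0$. Wherever one of our maps takes the value $(a,b)$, its differential satisfies
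\begin{equation}\label{db}
dB+y\,dA=-\nabla\tilde h(w)\,dw .
\end{equation}
If $\nu=0$, then $\lambda'\ne0$ and $\nabla\tilde h(w)^T\lambda'=0$. By (\ref{db}), $(w,a)$ is a critical point of the last map, with value $(a,b)$.

If $\nu>0$, we may rescale so that
\[
\nabla\tilde h(w)^T\lambda'=\sum_i\nu_i\nabla_wq_i(w,\iota_i),\qquad\sum_i\nu_i=1,\qquad q_i(w,\iota_i)=-a/2,
\]
for a suitable choice of pairs and indices. The map $(A,B)$ takes the value $(a,b)$ at this point. Each $\iota_i$ minimizes $q_i(w,\cdot)$ on $I_i$, because $q_i(w,\cdot)+a/2\ge0$, and the values $q_i(w,\iota_i)$ are all equal. So the derivatives of $A$ in $\iota$ and $\nu$ vanish, and
\[
dA=-2\lambda'^T\nabla\tilde h(w)\,dw=2\lambda'^T(dB+y\,dA).
\]
This linear relation between $dA$ and $dB$ is nontrivial: either $\lambda'\ne0$, or it reads $dA=0$. So $(a,b)$ is again a critical value. This proves the first claim. The second follows from Theorem \ref{limit} and Lemma \ref{refined}(a). \BOX

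We come to the main result. Let $\mathcal P$ be the space of polynomials in $y$ of degree at most $2n+3$. The dimension count in the proof is of the kind used in the generic theory of \cite{dgj,js}, and we claim no priority for the principle that local minimizers avoid singularities. The algorithm requires it at all refined Fritz John points.

\begin{thm}\label{generic}
Let $f$ be $C^\infty$ and $F$ be $C^2$, with $n$ and $m$ arbitrary. For almost every $p\in\mathcal P$, and then for almost every $c\in\R^{n+m}$, the problem with objectives $F(w)+c^Tw$ and $f(x,y)+p(y)$ has the following properties.\\
{\rm (a)} There are at most countably many refined Fritz John points. At each of them $H\succ0$, the error bound holds, and the point is stationary for {\rm (CP)}. In particular, {\rm (CP)} is partially calm at every local minimizer with $y\in\Int Y$.\\
{\rm (b)} Under Assumptions \ref{hess} and \ref{inner}, for every starting point, $r_k$ is eventually constant, $\{\lambda_k\}$ is bounded, and the whole sequence $\{w_k\}$ converges. Its limit is stationary for {\rm (CP)} and B-stationary for {\rm (SBP)}.
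\end{thm}
\Proof (a) Write $p=p'+\frac a2\|y\|^2+b^Ty$, with $p'$ in a fixed complementary subspace of $\mathcal P$. Append $p'$ as a variable and as a component to the maps in the proof of Theorem \ref{sard}. That proof then shows that, for almost every $p$, the refined MFCQ holds at all inner points. For such $p$, every refined Fritz John point is a refined KKT point. From now on $h,H,e$ refer to $f_p:=f+p$.

Cover the manifolds that make up $Y$ by countably many parametrizations $z=\varphi(\zeta)$. Choose $0\le s\le n$, parametrizations $\varphi_1,\dots,\varphi_s$ of dimensions $l_1,\dots,l_s$, and $0\le\kappa\le m$. There are countably many such choices. Let $\Omega$ be the open set of $\omega=(x,y,\zeta_1,\dots,\zeta_s)$ for which $y$ and the points $z_i=\varphi_i(\zeta_i)$ are distinct. Define
\[
\Theta_p(\omega):=\Big(h(w),\ \big(f_p(x,z_i)-f_p(w),\ \nabla_{\zeta_i}f_p(x,\varphi_i(\zeta_i))\big)_{i=1}^s,\ H(w),\ D^3_yf_p(w)\Big).
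\]
Polynomials in $\mathcal P$ realize any $3$-jet at $y$ together with any $1$-jets at $z_1,\dots,z_s$. For the jet at $y$, multiply $\prod_i\|\cdot-z_i\|^2$ by a cubic. For the jet at $z_i$, multiply $\|\cdot-y\|^4\prod_{j\ne i}\|\cdot-z_j\|^2$ by an affine function. Each product has degree at most $2s+3$ and has zero jets at the other points. So $(p,\omega)\mapsto\Theta_p(\omega)$ is a submersion.

Let $\Sigma$ be the subset of the target on which all components but the last two vanish, the matrix has a kernel of dimension $\kappa$, and the cubic form vanishes on that kernel. Symmetric matrices of corank $\kappa$ form a manifold of codimension $\binom{\kappa+1}2$, on which the kernel varies smoothly. Cubic forms on the kernel form a space of dimension $\binom{\kappa+2}3$. Thus $\Sigma$ is a submanifold of codimension
\[
m+s+\sum_il_i+\binom{\kappa+1}2+\binom{\kappa+2}3 .
\]
For almost every $p$, each set $M:=\Theta_p^{-1}(\Sigma)$ is therefore empty or a manifold of dimension $n-s-\binom{\kappa+1}2-\binom{\kappa+2}3$. Fix $p$ with this property and with the refined MFCQ.

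Let $E$ be the vector bundle over $M$ whose fibre consists of all $\lambda\in\R^m$, $\mu\in\R^s$ and symmetric $\Lambda$ with $H(w)\Lambda=0$. The fibre has dimension $m+s+\binom{\kappa+1}2$, so
\[
\dim E=n+m-\binom{\kappa+2}3 .
\]
Define the $C^1$ map $\Psi:E\to\R^{n+m}$ by
\[
\Psi:=-\nabla F(w)-\nabla h(w)^T\lambda-\sum_i\mu_ie(w,z_i)+\nabla_w\langle\Lambda,H(w)\rangle .
\]
By Sard's theorem, almost every $c$ is a regular value of all these maps. For such $c$, the set $\Psi^{-1}(c)$ is empty when $\kappa\ge1$. When $\kappa=0$ it is discrete, and hence countable.

Let $w$ be a refined KKT point for the objective $F+c^Tw$. The vectors $e(w,z)$ lie in $\R^n\times\{0\}$, so by Carath\'eodory's theorem at most $n$ distinct points $z_i$ are needed in (\ref{rfj}). Each $z_i$ minimizes $f_p(x,\cdot)$ on a manifold containing it. Since $y$ is an interior minimizer, $D^3_yf_p(w)$ vanishes on $\ker H(w)$. So $w$ and its multiplier define a point of some $\Psi^{-1}(c)$, with $\kappa=\dim\ker H(w)$. It follows that there are only countably many such $w$, and that $\kappa=0$.

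Thus $H(w)\succ0$ and $\Lambda=0$, so $w$ is stationary for (CP). The error bound holds by Lemma \ref{refined}(c). By Lemma \ref{refined}(b), all this applies to a local minimizer with $y\in\Int Y$. By the error bound and the Lipschitz continuity of the objective, such a point locally minimizes $F+c^Tw+r\phi$ for large $r$. This implies partial calmness.

(b) Suppose that $\{r_k\}$ is unbounded, and let $\bar w$ be an accumulation point of $\{w_k\}_{K_+}$. By Theorem \ref{limit} it is a refined Fritz John point, so the error bound holds there by (a). By Lemma \ref{entropy} and Theorem \ref{eb}, the WSCQ holds at $\bar w$. This contradicts Theorem \ref{unbounded}(a). So $\{r_k\}$ is bounded, and hence eventually constant.

The smoothing errors are summable by Lemma \ref{entropy}. By Theorem \ref{bounded}, $\{\lambda_k\}$ is bounded, $w_{k+1}-w_k\to0$, and every accumulation point is stationary for (CP). These points lie in $\mathcal L$, so they are inner points and therefore refined KKT points. A bounded sequence whose steps tend to zero has a connected set of accumulation points. By (a) this set is countable, so it is a single point. That point is B-stationary by Lemma \ref{refined}(a). \BOX

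One would like Theorem \ref{generic} to hold for every problem, and for minimizers with $y$ on the boundary of $Y$. The following examples show that neither extension is true.

\begin{eg}\rm
Let $n=m=1$, $Y=[-2,2]$, $f=y^4$ and $F=x^2+(y-1)^2$. The feasible set is $\{y=0\}$. On it $\nabla h$, $\nabla H$ and $\partial g$ vanish, while $\nabla F$ does not. There is no stationary point of (CP) and no refined KKT point. So the exceptional sets in Theorems \ref{sard} and \ref{generic} cannot be removed.
\end{eg}

\begin{eg}\rm
Let $n=2$, $m=1$, $Y=[-1,1]$, $f=y^4+x_1y^2+x_2y$ and $F=x_1+3y^2$. When $h(w)=0$,
\[
f(x,z)-f(x,y)=(z-y)^2\big((z+y)^2+2y^2+x_1\big).
\]
Near the origin the feasible set is therefore $\{h=0,\ x_1\ge-2y^2\}$, and the origin is a strict local minimizer. There $\nabla F=(1,0,0)$, $\nabla h=(0,1,0)$, $\nabla H=(2,0,0)$ and $\partial g=\{0\}$. The refined MFCQ holds, and (\ref{rfj}) holds with $\lambda_0=1$ and $\Lambda=1/2$. The origin is not stationary for (CP). So the term in $\Lambda$ is needed.
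\end{eg}

\begin{eg}\label{corner}\rm
Let $n=m=2$, $Y=[0,1]^2$, and
\[
f^0=y_1^2+y_2^2+4y_1y_2+x^Ty,\qquad F^0=x_1+x_2+5(y_1+y_2).
\]
To allow boundary points, replace $h=0$ in (CP) by the lower level KKT conditions. Near $y=0$ these read $\min\{y_i,h_i(w)\}=0$ for $i=1,2$. Let $(F,f)$ be within $\delta$ of $(F^0,f^0)$ in the $C^1\times C^2$ norm on $\{\|x\|\le1\}\times Y$, where $\delta$ is small. We claim that (SBP) has a strict local minimizer at which this combined program is neither stationary nor partially calm.

The map $v(x):=\nabla_yf(x,0)$ is $C^1$-close to the identity, so it has a zero $\bar x$ near the origin and serves as a coordinate. Put $\bar w:=(\bar x,0)$. For $y\in Y$,
\[
f(x,y)-f(x,0)=v^Ty+y_1^2+y_2^2+4y_1y_2+O(\delta)\|y\|^2\ge v^Ty+\tfrac12\|y\|^2 .
\]
Hence $S(\bar x)=\{0\}$ and $V(x)\ge f(x,0)-\frac12\|v\|^2$.

Let $w$ be feasible and close to $\bar w$. Since $H$ is indefinite, $y_1y_2=0$; say $y=(t,0)$. If $t=0$, then $v\ge0$. If $t>0$, then $h_1(w)=0$ gives $v_1=-(2+O(\delta))t$, and comparison with the point $(0,t)$ gives $v_2\ge v_1-O(\delta)t$. In both cases $v_i':=v_i+\frac94t\ge0$, and
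\[
F(w)-F(\bar w)=v_1'+v_2'+\tfrac12t+O(\delta)(v_1'+v_2'+t).
\]
This is positive unless $w=\bar w$. So $\bar w$ is a strict local minimizer.

The pair $(y,h)$ is a coordinate system near $\bar w$. For the unperturbed data, $F^0=h_1+h_2-y_1-y_2$. Hence, in a unique way,
\[
\nabla F(\bar w)=\sum_{i=1}^2\big(\alpha_i\nabla y_i+\beta_i\nabla h_i(\bar w)\big),\qquad\alpha_i=-1+O(\delta),\quad\beta_i=1+O(\delta).
\]
We have $\partial g(\bar w)=\{0\}$, and the generalized gradient of $\min\{y_i,h_i\}$ at $\bar w$ is the segment between $\nabla y_i$ and $\nabla h_i(\bar w)$. Stationarity would force $\alpha_i\beta_i\ge0$, which is false. The curve $y=(t,0)$, $h=0$, $t\ge0$, consists of lower level KKT points. Along it $v=O(t)$, so $g=O(t^2)$, while $F-F(\bar w)=\alpha_1t+o(t)$. So partial calmness fails as well.

The same is true if the four constraints defining $Y$ are perturbed in $C^2$. If they become $a_i(w)\ge0$ and $b_i(w)\ge0$, with $a_i$ close to $y_i$ and $b_i$ close to $1-y_i$, then the change of variables $y_i'=a_i/(a_i+b_i)$ restores the box. Thus the genericity theorem of \cite{kyyz} does not extend from $n=1$ to $n=2$ when lower level constraints are present.
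\end{eg}

\section{Conclusions}

With the test (\ref{test}) for the penalty parameter, the smoothing SQP method needs only a slope condition. This condition follows from the EWGMFCQ and, for subsmooth constraints, from an error bound. For simple bilevel programs whose relevant feasible points are inner points, no qualification has to be assumed for almost all data: the penalty parameter stays bounded and the whole sequence converges to a stationary point. The examples show that there are exceptional problems, and that generic stationarity and partial calmness can fail at a corner of the lower level constraint set.

We have not shown that the error bound suffices when the constraints are not subsmooth. We also have no convergence theorem for bilevel limits with $y$ on the boundary of $Y$, where Example \ref{corner} shows that a different notion of stationarity is needed. Our analysis assumes that $\gamma_\rho$ and its gradient are evaluated exactly, and it gives no rate of convergence.

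\end{document}
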